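\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{pr}{Proposition}
\newtheorem{lemma}{Lemma}
\newcommand{\C}{\mathbb C}
\newcommand{\cD}{\mathcal D}
\newcommand{\cO}{\mathcal O}
\newcommand{\cK}{\mathcal K}
\newcommand{\cH}{\mathcal H}
\newcommand{\cN}{\mathcal N}
\newcommand{\cA}{\mathcal A}
\newcommand{\ve}{\varepsilon}

\begin{document}

\begin{center}
{\Large\bf Orthogonal polynomials that are eigenfunctions\\[2pt] of Dunkl-type operators of arbitrary order}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We find all orthogonal polynomials that are eigenfunctions, with eigenvalues of finite multiplicity, of a differential operator containing the reflection $x\to-x$. The order of the operator is arbitrary and the orthogonality need not be positive. The solutions come from the Jacobi, Laguerre and Bessel functionals in the variable $x^2$, modified at their singular points by a polynomial factor and by masses. The positive measures are listed explicitly. The little and big $-1$ Jacobi polynomials turn out to be members of infinite series of families.
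\end{abstract}

\section{Introduction}

Monic orthogonal polynomials always obey a recurrence relation
\begin{equation}
xP_n(x)=P_{n+1}(x)+b_nP_n(x)+c_nP_{n-1}(x),\qquad c_n\ne0 .
\end{equation}
They are regarded as ``classical'' when they also diagonalize an operator acting on $x$:
\begin{equation}\label{eig}
LP_n(x)=\lambda_nP_n(x),\qquad n=0,1,2,\dots
\end{equation}
Each class of operators thus brings its own classification problem. For differential operators of second order the answer goes back to Bochner \cite{Bo}. Krall \cite{Kr} raised the question for arbitrary order. It was settled by Kwon and Lee \cite{KL} for positive measures of compact support, and recently by Castillo and Shapiro \cite{CS} in general.

Vinet and Zhedanov \cite{VZ1} discovered that further solutions appear when $L$ contains the reflection $Rf(x)=f(-x)$, that is, when $L$ is of Dunkl type:
\begin{equation}\label{L}
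L=\sum_{k=0}^N U_k(x)\partial_x^k+\sum_{k=0}^N V_k(x)\partial_x^kR .
\end{equation}
Their little $-1$ Jacobi polynomials have a weight of the form $|x|^\alpha(1-x^2)^\beta(1+x)$ and satisfy \eqref{eig} with $N=1$. So do the big $-1$ Jacobi polynomials \cite{VZ2}. In \cite{VZ3} the same authors showed that these are the only solutions with $N=1$, assuming distinct eigenvalues, real coefficients and a positive weight function. They left the case $N=2$ open.

For $N>1$ only examples seem to be known. The generalized Gegenbauer and Hermite polynomials \cite{BG}, the Chihara polynomials and the $-1$ Meixner--Pollaczek polynomials \cite{GVZ,PVZ} have operators of second order. An example of third order, with a mass at the origin, is given in \cite{VYZ}. Constructions of several of these families from functionals in $x^2$ are described in \cite{CG}. One can rewrite \eqref{L} as a $2\times2$ matrix differential operator, but the matrix Bochner theorem of Casper and Yakimov \cite{CY} is confined to second order and needs a fullness hypothesis.

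Here we solve the problem for all $N$ and all quasi-definite functionals. Our only condition on the spectrum is that each eigenvalue occurs finitely many times. Some such condition is unavoidable, since $R$ itself is diagonal on every symmetric family. The result is an equivalence: every functional in our list does have an operator \eqref{L}. In particular, the factor $1+x$ in the little $-1$ Jacobi weight may be replaced by any power $(1+x)^k$, $k=0,1,2,\dots$.

The proofs are self-contained, but several ideas have antecedents. The passage to matrix polynomials in $x^2$ is that of \cite{DV}, and the description of eigenoperators through their adjoints is familiar from \cite{GT,CY}. The root counting in Lemma \ref{lead} and the use of point functionals in Lemma \ref{pole} have scalar counterparts in \cite[Section 3.1]{CS}. In contrast to \cite{CS}, we make no use of the growth of $b_n$ and $c_n$. We apply local estimates to high powers of $L$ instead. Existence is obtained from a dimension count, whereas in the scalar case it is usually obtained from Darboux transformations \cite{GY}.

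\section{Functionals of $-1$ type}

Let $u$ be a linear functional on $\C[x]$. It is \emph{quasi-definite} if there are monic polynomials $P_n$ of each degree $n$ with $u(P_nP_m)=0$ for $n\ne m$ and $u(P_n^2)\ne0$. Throughout, we put $y=x^2$ and write
$$f(x)=f_0(y)+xf_1(y).$$

We need three functionals $v$ on $\C[y]$. Each comes with a polynomial $\phi$ and a formal weight $\omega$:
\begin{equation}\label{table}
\begin{array}{llll}
 &\phi&\omega&v\big((y-A)^n\big)\\[4pt]
\text{Jacobi}&(y-A)(y-B)&(y-A)^\alpha(y-B)^\beta&\dfrac{(B-A)^n(\alpha+1)_n}{\Gamma(n+\alpha+\beta+2)}\\[10pt]
\text{Laguerre}&y-A&(y-A)^\alpha e^{-y/\kappa}&\kappa^n(\alpha+1)_n\\[6pt]
\text{Bessel}&(y-A)^2&(y-A)^\gamma e^{\kappa/(y-A)}&\dfrac{\kappa^n}{\Gamma(n+\gamma+2)}
\end{array}
\end{equation}
All parameters are complex, $A\ne B$ and $\kappa\neq0$. \emph{Each of the exponents $\alpha,\beta$ is either zero or not an integer.} Positive integer exponents will be supplied by the factor $\rho$ below.

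With $\chi=\phi\,\omega'/\omega$, the functional $v$ satisfies the Pearson equation
\begin{equation}\label{pearson}
v\big((\phi p)'+\chi p\big)=0,\qquad p\in\C[y].
\end{equation}
For $p=(y-A)^n$ this is a two-term recurrence for the moments, and it determines $v$ up to a constant factor.

We say that $u$ is \emph{of $-1$ type} if
\begin{equation}\label{type}
u(f)=v\big((\rho f)_1\big)+\delta(f),
\end{equation}
where
\begin{itemize}
\item $v$ is one of the functionals \eqref{table};
\item $\rho(x)$ is a nonzero polynomial all of whose zeros satisfy $\phi(x^2)=0$;
\item $\delta(f)$ is a finite linear combination of values of $f$ and its derivatives at points $x$ such that $x^2$ is a simple zero of $\phi$ with exponent zero. In particular $\delta=0$ in the Bessel case.
\end{itemize}

\begin{theorem}\label{main}
Let $P_n$ be the monic orthogonal polynomials of a quasi-definite functional $u$. The following are equivalent.

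{\rm(i)} The $P_n$ satisfy \eqref{eig} for an operator \eqref{L} of some finite order, with not all $V_k$ zero and with eigenvalues of finite multiplicity.

{\rm(ii)} The functional $u$ is of $-1$ type.
\end{theorem}

The excluded case, where all $V_k$ vanish, is the one solved in \cite{CS}. For positive measures the list takes the following form.

\begin{theorem}\label{positive}
Let $\mu$ be a positive measure on $\mathbb R$ with finite moments and infinite support. Its orthogonal polynomials satisfy {\rm(i)} if and only if, up to a constant factor and a dilation of $x$, it is the sum of $w(x)\,dx$ and admissible masses, where
\begin{align}
w(x)&=|x+a|^{\alpha_1}|x-a|^{\alpha_2}(1+x)^{\beta_1}(1-x)^{\beta_2}&&\text{on } a<|x|<1,\label{wJ}\\
\text{or}\quad w(x)&=|x+a|^{\alpha_1}|x-a|^{\alpha_2}e^{-x^2}&&\text{on } |x|>a.\label{wL}
\end{align}
Here $a\ge0$, with $a<1$ in \eqref{wJ}. All exponents exceed $-1$, the difference $\alpha_1-\alpha_2$ is an odd integer, and $\beta_1-\beta_2$ is an integer. When $a=0$, the first two factors are replaced by $|x|^{\alpha_0}$ with any $\alpha_0>-1$.

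The admissible masses are arbitrary nonnegative masses at $\pm a$ if $a>0$ and $\alpha_1$ is an integer, at $0$ if $a=0$ and $\alpha_0$ is an odd integer, and at $\pm1$ in \eqref{wJ} if $\beta_1$ is an integer.
\end{theorem}

The $-1$ Jacobi, Chihara and $-1$ Meixner--Pollaczek weights are the cases without masses in which these differences are at most $1$ in absolute value.

Sections \ref{s3}--\ref{s5} prove that (i) implies (ii), Section \ref{s6} proves the converse, and Section \ref{s7} proves Theorem \ref{positive}.

\section{Matrix form of the eigenvalue equation}\label{s3}

We identify $f$ with the column $(f_0,f_1)^T$ and write $\partial=\partial_y$. We have $\partial_xf=f_1+2yf_1'+2xf_0'$ and $R=\mathrm{diag}(1,-1)$. Hence the operators \eqref{L} of order $N$ are the same as the $2\times2$ matrix operators
$$K=\sum_{k=0}^NC_k(y)\partial^k$$
of order $N$. Apply $K$ to $y^m$ and $xy^m$ for $m=0,1,2,\dots$ in turn. One sees that $K$ preserves polynomials if and only if the $C_k$ are polynomial, in which case $U_k,V_k$ are Laurent polynomials. We denote the algebra of these operators by $\cD$.

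In the same way, $K$ does not raise the degree in $x$ if and only if the two columns of $C_k$, viewed as polynomials in $x$, have degrees at most $2k$ and $2k+1$. The entries of $C_k$ then have degree at most $k$ in $y$. Let $\cD_N$ be the space of such operators of order at most $N$. Then
\begin{equation}\label{dim}
\dim\cD_N=\sum_{k=0}^N(4k+3)=(N+1)(2N+3).
\end{equation}

For $K\in\cD_N$ the coefficient of $x^n$ in $Kx^n$ is $\lambda^+(n)$ for even $n$ and $\lambda^-(n)$ for odd $n$, where $\lambda^\pm$ are polynomials of degree at most $N$. An operator satisfying \eqref{eig} lies in some $\cD_N$. Its eigenvalues have finite multiplicity exactly when both $\lambda^+$ and $\lambda^-$ are nonconstant. It is also \emph{symmetric}: $u(g\,Lf)=u(f\,Lg)$.

Introduce the formal series
$$F(x)=\sum_{n\ge0}u(x^n)x^{-n-1},$$
so that $u(f)=[x^{-1}]Ff$, where the bracket extracts a coefficient. Quasi-definiteness will be used through two facts.
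\begin{itemize}
\item[(Q1)] If $u(qg)=0$ for all $g$, then $q=0$. In particular $F$ is not rational.
\item[(Q2)] A functional that vanishes on all but finitely many $P_m$ has the form $g\mapsto u(qg)$ with a polynomial $q$.
\end{itemize}

\begin{pr}\label{rank}
Suppose that \eqref{eig} holds, that not all $V_k$ vanish, and that the eigenvalues are unbounded. Then
\begin{equation}\label{FS}
F(x)=\rho(x)S(y)+\zeta(x),\qquad S'=h(y)S+\eta(y),
\end{equation}
where $\rho\ne0$, $\zeta$, $h$, $\eta$ are rational and $S\in\C((1/y))$ is not rational.
\end{pr}

\begin{proof}
Write $\Phi^\vee(x)=\Phi(-x)$, and take congruences modulo rational functions. For the pairing $[x^{-1}]\Phi\Psi$, the transposes of $\partial_x$ and $R$ are $-\partial_x$ and $-R$. The symmetry of $L$ therefore says that the operator
$$FL-\sum_k(-\partial_x)^kU_kF+\sum_k\partial_x^k(V_kF)^\vee R$$
preserves polynomials. Its coefficients are thus rational.

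Let $m$ be the largest index with $V_m\ne0$. The coefficient of $\partial_x^mR$ gives $V_mF+(V_mF)^\vee\equiv0$. So $V_mF\equiv xS(x^2)$, which is the first relation, and $S$ is not rational by (Q1).

If $m\ge1$, the coefficient of $\partial_x^{m-1}R$ gives
$$V_{m-1}F+(V_{m-1}F)^\vee+m\big((V_mF)^\vee\big)'\equiv0 .$$
If $m=0$, then $U_N\neq0$ for the order $N$ of $L$, and $N\ge1$ because the eigenvalues are unbounded. The coefficients of $\partial_x^N$ and $\partial_x^{N-1}$ show that $N$ is even and that $N(U_NF)'\equiv2U_{N-1}F$.

In both cases $dS/dy=hS+\eta$ with $h,\eta\in\C(x)$. Since $S$ is even and not rational, $h$ and $\eta$ are even.
\end{proof}

For $\Phi=\Phi_0(y)+x\Phi_1(y)$ put
$$M(\Phi)=\begin{pmatrix}\Phi_1&\Phi_0\\ \Phi_0&y\Phi_1\end{pmatrix}.$$
Then $(\Phi fg)_1=g^TM(\Phi)f$ and $\det M(\Phi)=-\Phi\Phi^\vee$. Given a representation \eqref{FS}, let $\omega$ be a nonzero solution of $\omega'=h\omega$, and set
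$$W=M(F)=SG+Z,\qquad G=M(\rho),\qquad Z=M(\zeta),\qquad \Omega=\omega G .$$
Note that $\det G\ne0$ and $u(fg)=[y^{-1}]g^TWf$. Let $K^*=\sum(-\partial)^kC_k^T$. Integration by parts shows that, for $K,K'\in\cD$,
\begin{equation}\label{adj}
u(g\,K'f)=u(f\,Kg)\ \text{ for all } f,g\iff K^*W-WK'\in\cD ,
\end{equation}
where the products on the right are compositions of operators.

The following observation allows us to move this condition from infinity to any finite point.

\begin{lemma}\label{transfer}
Let $K,K'$ have rational coefficients. If $K^*\Omega=\Omega K'$, then $K^*W-WK'$ has rational coefficients, and it does not change when $S$ is replaced by any other solution of $S'=hS+\eta$. Conversely, if $K^*W-WK'$ has rational coefficients and $S$ is not rational, then $K^*\Omega=\Omega K'$.
\end{lemma}

\begin{proof}
We have $S^{(j)}=h_jS+\eta_j$ and $\omega^{(j)}=h_j\omega$, with rational $h_j,\eta_j$ determined by $h$ and $\eta$. Hence $K^*W-WK'=SD_1+D_0$ and $K^*\Omega-\Omega K'=\omega D_1$, where $D_0,D_1$ have rational coefficients and do not depend on the choice of $S$.
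\end{proof}

\section{Singular points and the Pearson equation}\label{s4}

Fix $y_0\in\C$ and put $z=y-y_0$, $\cO=\C[[z]]$, $\cK=\C((z))$. The equation $S'=hS+\eta$ has a local solution
$$\tilde S=\tau\,\omega\log z+S_1,\qquad S_1\in\cK,\quad\tau\in\C,$$
of one of three kinds. We attach an integer $e=e(y_0)$ to each.
\begin{itemize}
\item If $\omega$ is meromorphic at $y_0$, then $\tau$ is the residue of $\eta/\omega$. The point is \emph{ordinary} if $\tau=0$, and then $e=0$.
\item If $\omega$ is meromorphic and $\tau\neq0$, the point is \emph{logarithmic}, and $e=1$.
\item Otherwise we call $y_0$ a \emph{branch point}, and $e$ is the order of the pole of $h$. Either $e\ge2$, or $e=1$ and the residue of $h$ is not an integer. The operator $\partial-h$ sends $z^n$ to a nonzero multiple of $z^{n-e}$ plus higher terms. It is therefore bijective on $\cK$, and we take $\tau=0$.
\end{itemize}
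Only finitely many points are not ordinary. We write $\tilde W=\tilde SG+Z$.

Multiplying $S$ by a rational function, or adding one to it, preserves \eqref{FS}, the kinds of the points, and $\Omega$. We use the first freedom to make $\omega$ holomorphic and nonzero at all ordinary and logarithmic points, and $G$ holomorphic at all branch points. We use the second to make $S_1\in\cO$ at every point and $S=O(1/y)$ at infinity. Put
$$\phi=\prod_{y_0}(y-y_0)^{e(y_0)} .$$
Then $\chi=\phi h$ and $\phi\eta=\phi\tilde S'-\chi\tilde S$ have no finite poles, so both are polynomials. Define the functional $v$ by $S=\sum v(y^n)y^{-n-1}$. It is nonzero, and the fact that $\phi S'-\chi S$ is a polynomial is exactly equation \eqref{pearson}. We have to bound the degrees of $\phi$ and $\chi$.

Points with $e=1$ are best described by a single local model. At a branch point where $h$ has residue $\alpha$, let
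$$\cH=z^\alpha\cK^2,\qquad \ve_j=z^{\alpha+j}/\Gamma(\alpha+j+1),\qquad \cN=\Omega\,\cO^2 .$$
At a logarithmic point let $\alpha=0$ and
$$\cH=(\cO^2\log z+\cK^2)/\cO^2,\qquad \ve_j=\frac{z^j\log z}{j!},\qquad \ve_{-j}=\partial^j\log z\qquad(j\ge0),$$
and let $\cN$ consist of those elements of $\cH$ that have the form $\tilde Wf$ with $f\in\cO^2$. In both cases
$$\partial\ve_j=\ve_{j-1},\qquad z\ve_j=(\alpha+j+1)\ve_{j+1}.$$
Let $\cH_j\subset\cH$ consist of the series in $\ve_j,\ve_{j+1},\dots$ with coefficients in $\C^2$. Since $\det G\neq0$, there is an integer $c\geq1$ with
\begin{equation}\label{width}
\cH_c\subset\cN\subset\cH_{-c}.
\end{equation}
With $\theta=z\partial$, any $K\in\cD$ of order at most $N$ has an expansion
\begin{equation}\label{graded}
K^*=\sum_{i=1}^Nq_i(\theta)\partial^i+(\text{terms } z^l\partial^k\text{ with } l\ge k),\qquad\deg q_i\le N-i,
\end{equation}
where the $q_i$ are matrix polynomials.

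\begin{lemma}\label{lead}
Assume \eqref{FS} with $S$ not rational. There is a constant $C$ such that, for every $N$ and every symmetric $K\in\cD_N$ of order $N$:

{\rm(a)} at each point that is not ordinary, $C_N$ vanishes to order at least $eN/2-C$;

{\rm(b)} if $h\sim h_0y^r$ at infinity, with $r\ge0$ and $h_0\ne0$, then $\deg C_k\le(r+1)N/2-rk+C$ for all $k$.
\end{lemma}

\begin{proof}
By \eqref{adj} and Lemma \ref{transfer} we have $K^*\Omega=\Omega K$ and $K^*\tilde W-\tilde WK\in\cD$.

\emph{Part (a) for $e=1$.} These relations give $K^*\cN\subset\cN$. Let $p$ be the largest index with $q_p\ne0$ in \eqref{graded}, or $p=0$ if there is none. Then $C_N$ vanishes to order at least $N-p$. If $p>0$ and $\xi\in\C^2$, then
$$K^*(\ve_j\xi)\equiv\ve_{j-p}\,q_p(\alpha+j-p)\,\xi\pmod{\cH_{j-p+1}} .$$
By \eqref{width}, $q_p(\alpha+j-p)=0$ for $c\le j<p-c$. Hence $p-2c\le N-p$, that is, $p\le N/2+c$.

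\emph{Part (a) for $e\ge2$.} Let $h\sim h_0z^{-e}$. Give $z$ the weight $-1$ and $\partial$ the weight $e$. The commutator $[\partial,z]=1$ has lower weight than $z\partial$, so $z$ and $\partial$ commute in terms of top weight. The part of $K^*$ of top weight $s$ is $z^{-s}q(z^e\partial)$, where $q\ne0$ is a matrix polynomial of degree at most $N$. Since $K^*$ has no poles, $q$ vanishes at $0$ to order at least $s/e$.

The operator $\omega^{-1}K^*\omega$ is obtained by substituting $\partial+h$ for $\partial$, so its top part is $z^{-s}q(z^e\partial+h_0)$. This operator equals $GKG^{-1}$. If $z^cG^{\pm1}$ are holomorphic, then $z^cGKG^{-1}z^c$ has no poles. So $q$ vanishes at $h_0$ to order at least $(s-2c)/e$. Counting zeros gives $s\le eN/2+c$. Finally, $eN-\operatorname{ord}C_N\le s$.

\emph{Part (b).} Give $y$ the weight $1$ and $\partial$ the weight $r$. Again they commute in top weight, and the top part of $K^*$ is $y^sq(y^{-r}\partial)$. Every term $y^l\partial^k$ of $K^*$ has $l\le k$, so $q$ vanishes at $0$ to order at least $s/(r+1)$. If $G^{\pm1}=O(y^c)$, every term of $GKG^{-1}$ has $l\le k+2c$. So $q$ vanishes at $h_0$ to order at least $(s-2c)/(r+1)$. Hence $s\le(r+1)N/2+c$. The operators $K$ and $K^*$ have the same weight, so $\deg C_k+rk\le s$.
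\end{proof}

Now apply Lemma \ref{lead} to $K=L^j$. The eigenvalue polynomials of $L^j$ are $(\lambda^\pm)^j$, so its order $N$ tends to infinity with $j$. By (a), a nonzero entry of $C_N$ has at least $(N/2)\deg\phi-O(1)$ zeros.

The degree of this entry is at most $N$. Hence $\deg\phi\le2$, and if $h=O(1/y)$ then $\deg\chi\le1$. If instead $h\sim h_0y^r$ with $r\ge0$, part (b) bounds the degree of the entry by $(1-r)N/2+C$. Then $\deg\chi=\deg\phi+r\le1$.

At a simple zero of $\phi$, the residue of $h$ is zero if the point is logarithmic and is not an integer otherwise. At a double zero of $\phi$ we have $\chi\ne0$. If $\deg\phi=1$ and $\chi=\alpha$ is constant, \eqref{pearson} reads $(n+\alpha+1)v((y-A)^n)=0$, which is impossible because $v\neq0$. Comparing with \eqref{table}, we arrive at the following result.

\begin{pr}\label{core}
Under the hypotheses of Proposition \ref{rank}, the series $S$ can be chosen so that $v$ satisfies \eqref{pearson} with $\deg\phi\le2$ and $\deg\chi\le1$. Either $\phi=1$, or $v$ is a multiple of one of the functionals \eqref{table}. The logarithmic points are the simple zeros of $\phi$ with exponent zero.
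\end{pr}

\section{Absence of additional zeros and masses}\label{s5}

So far $\rho$ and $\zeta$ are arbitrary rational functions. We now assume that the eigenvalues of $L$ have finite multiplicity. Put $Q=L^*W-WL\in\cD$. By Lemma \ref{transfer}, at every point
\begin{equation}\label{local}
L^*\Omega=\Omega L,\qquad L^*\tilde W-\tilde WL=Q .
\end{equation}

\begin{lemma}\label{pole}
Let $X$ be a $2\times2$ matrix over $\cK$ such that $L^*X-XL$ has coefficients in $\cO$. Then $X$ has entries in $\cO$.
\end{lemma}

\begin{proof}
Fix $n$ and put $\ell(g)=[z^{-1}]g^TXP_n$. Integration by parts gives $\ell(Lg)=\lambda_n\ell(g)$. Thus $\ell(P_m)=0$ whenever $\lambda_m\ne\lambda_n$, and (Q2) gives $\ell(g)=u(qg)$. For large $k$ we have $\ell(z^kg)=0$ for all $g$, so $q=0$ by (Q1). Therefore $XP_n\in\cO^2$. Now take $n=0$ and $n=1$.
\end{proof}

By \eqref{local}, the matrix $\Omega$ has no pole at ordinary and logarithmic points, and $\tilde W$ has no pole at ordinary and branch points. In view of the normalization of Section \ref{s4}, it follows that $G$ is polynomial. It then follows that $Z=\tilde W-\tilde SG$ has poles only at logarithmic points.

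\begin{lemma}\label{zero}
At an ordinary point, $\det\Omega(y_0)\ne0$.
\end{lemma}

\begin{proof}
Let $E$ be the space of $f\in\C[y,1/z]^2$ with $\Omega f\in\cO^2$. It contains $\C[y]^2$ with finite codimension, and it is invariant under $L$ by \eqref{local}.

Suppose that $\det\Omega(y_0)=0$. Then $E\neq\C[y]^2$, and $L$ has an eigenvector in the quotient. So there are a number $\lambda$ and a non-polynomial $f\in E$ such that $p=(L-\lambda)f$ is a polynomial. By \eqref{local} and the definition of $Q$,
$$(L^*-\lambda)(Wf)=Wp+Qf,\qquad (L^*-\lambda)(\tilde Wf)=\tilde Wp+Qf .$$
Let $\Pi$ be the polar part of $\tilde Wf$ at $y_0$. Since $\tilde W$ has no pole, the second relation shows that $(L^*-\lambda)\Pi-Qf$ has no pole at $y_0$. It is therefore a polynomial. By the first relation, $(L^*-\lambda)(Wf-\Pi)$ differs from $Wp$ by a polynomial.

Expand at infinity and put $\ell(g)=[y^{-1}]g^T(Wf-\Pi)$. Then
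$$\ell\big((L-\lambda)g\big)=u(pg).$$
Taking $g=P_m$ shows that $\ell(P_m)=0$ for all large $m$. By (Q2), $\ell(g)=u(qg)$ for a polynomial $q$, so $W(f-q)$ is rational. Since $S$ is not rational, $G(f-q)=0$. Hence $f=q$, a contradiction.
\end{proof}

Recall that $\det G=-\rho\rho^\vee$. We have shown that $\rho$ is a polynomial whose zeros satisfy $\phi(x^2)=0$, and that $\zeta$ has poles only where $x^2$ is logarithmic. The relation $F=\rho S+\zeta$ is then precisely \eqref{type}.

If $\phi=1$, then $\rho$ is constant and $\delta=0$. This gives $u(1)=0$, which is impossible. By Proposition \ref{core}, $u$ is of $-1$ type. Thus (i) implies (ii).

\section{Existence of the Dunkl-type operator}\label{s6}

Let $u$ be of $-1$ type, not necessarily quasi-definite. Then \eqref{FS} holds with $S=\sum v(y^n)y^{-n-1}$, with $\omega$ as in \eqref{table}, and with the poles of $\zeta$ in the support of $\delta$. Consider the space of adjoint pairs
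$$\cA_N(u)=\{(K,K')\in\cD_N\times\cD_N:\ u(g\,K'f)=u(f\,Kg)\ \text{ for all } f,g\}.$$

We first examine the point at infinity. In the Jacobi and Bessel cases $\omega=y^\gamma(1+O(1/y))$ there, with $\gamma=\alpha+\beta$ in the Jacobi case. Put $\nu=-1-\deg\rho-2\gamma$.

\begin{lemma}\label{infty}
In the Jacobi and Bessel cases, let $K\in\cD_N$ and suppose that $K'=\Omega^{-1}K^*\Omega$ lies in $\cD$. Then $K'\in\cD_N$. If $K'=K$, then
\begin{equation}\label{invol}
\lambda^\pm(\nu-t)=\lambda^\pm(t)\ \ (\deg\rho\text{ odd}),\qquad
\lambda^\pm(\nu-t)=\lambda^\mp(t)\ \ (\deg\rho\text{ even}).
\end{equation}
\end{lemma}

\begin{proof}
For $s\in\C$, the operators act on $y^s\C((1/y))^2$. Its elements are series in the monomials $y^sx^j$, $j\in\mathbb Z$, to which we assign the degree $2s+j$. Up to terms of lower degree, $K$ multiplies $y^sx^j$ by $\lambda^+(2s+j)$ for even $j$ and by $\lambda^-(2s+j)$ for odd $j$. Indeed, this holds for large integers $s$, and the dependence on $s$ is polynomial.

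Pair the spaces with exponents $s$ and $-s-\gamma$ by
$$(f,g)=[y^{-1}]g^T\Omega f=[x^{-1}]\rho\,\omega fg .$$
Then $(K'f,g)=(f,Kg)$. The pairing vanishes if $\deg f+\deg g<\nu$, and it is nonzero if $\deg f+\deg g=\nu$.

If $\deg K'f>\deg f$, a monomial $g$ of degree $\nu-\deg K'f$ gives a contradiction. So $K'$ does not raise degrees. Next take $f=y^sx^j$ and $g=y^{-s-\gamma}x^{j'}$ with $j+j'=-1-\deg\rho$. This gives \eqref{invol}.
\end{proof}

\begin{pr}\label{count}
For even $N$ we have $\dim\cA_N(u)\ge N-C$, where $C$ depends only on $\deg\rho$ and on the highest order of a derivative in $\delta$.
\end{pr}

\begin{proof}
\emph{Step 1: reduction to local conditions.} Consider first the Jacobi case. The polynomial $\phi S'-\chi S$ is bounded at infinity, and its value there is $-1/\Gamma(\alpha+\beta+1)$. This number is nonzero if $\alpha=0$ or $\beta=0$. So each of $A,B$ is logarithmic if its exponent is zero, and is a branch point with $e=1$ otherwise. At every point $S_1\in\cO$. Since $G$ is polynomial and $\det G$ has degree $\deg\rho$, the number $c$ in \eqref{width} is bounded in terms of $\deg\rho$ and the order of $\delta$.

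Let $K\in\cD_N$ satisfy $K^*\cN\subset\cN$ at both $A$ and $B$, and put $K'=\Omega^{-1}K^*\Omega$. By Lemma \ref{transfer}, the operators $K'$ and $K^*W-WK'=K^*\tilde W-\tilde WK'$ have rational coefficients. We check that they have no poles.

Away from $A$ and $B$ this is clear, since $\Omega^{\pm1}$ and $\tilde W$ have none. At a branch point the condition on $K$ says that $K'\cO^2\subset\cO^2$, and $\tilde W$ has no pole. At a logarithmic point it says that for each $f\in\cO^2$ there is $\hat f\in\cO^2$ with
$$K^*\tilde Wf\equiv\tilde W\hat f\pmod{\cO^2}.$$
The coefficient of $\log z$ gives $\hat f=K'f$, so both operators preserve $\cO^2$.

By \eqref{adj} and Lemma \ref{infty}, we conclude that $(K,K')\in\cA_N(u)$.

\emph{Step 2: counting the conditions.} Let $N=2p$ and work at one of the two points. First require $q_i=0$ for $i>p$ in \eqref{graded}. This imposes
$$4\sum_{i=p+1}^N(N-i+1)=2p(p+1)$$
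linear conditions, and it ensures that $K^*\cH_j\subset\cH_{j-p}$.

It remains to make the induced map $\cN\to\cH/\cN$ vanish. Let $n_j$ be the dimension of $(\cN\cap\cH_j)/(\cN\cap\cH_{j+1})$. Then $n_j=0$ for $j<-c$ and $n_j=2$ for $j\ge c$. The corresponding graded pieces of $\cH/\cN$ have dimensions $2-n_j$. The maps $\cN\to\cH/\cN$ that lower the filtration by at most $p$ form a space of dimension
$$\sum_{i\le p}d_i,\qquad d_i=\sum_jn_j(2-n_{j-i}).$$
Clearly $d_i=0$ for $i\le-2c$, and $d_i\le16c$ for $|i|<2c$. For $i\ge2c$, let $\Delta=\sum_{j<0}n_j+\sum_{j\ge0}(n_j-2)$. Then $d_i=4i+2\Delta-2\Delta=4i$. So at most $2p(p+1)+64c^2$ further conditions are needed.

Taking both points into account and using \eqref{dim}, we obtain
$$\dim\cA_N(u)\ge(2p+1)(4p+3)-8p(p+1)-128c^2=N+3-128c^2 .$$

\emph{Step 3: the confluent cases.} Keep $\rho$ and $\delta$ fixed. The Laguerre moments are limits of normalized Jacobi moments with $B=A+\kappa\beta$ and $\beta\to\infty$. The Bessel moments are limits of Jacobi moments with $B=A+\kappa/\alpha$, $\beta=\gamma-\alpha$ and $\alpha\to\infty$. In both limits the varying exponents are kept away from the integers.

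The space $\cA_N(u)$ is cut out of a fixed finite-dimensional space by linear equations whose coefficients are continuous in the moments. Its dimension cannot drop in the limit, and the constant $C$ is the same throughout.
\end{proof}

Now let $u$ be quasi-definite and $(K,K')\in\cA_N(u)$. If $\deg g<n$, then $u(g\,KP_n)=u(P_n\,K'g)=0$. So $KP_n$ is a multiple of $P_n$. It follows that $K$ is symmetric, and $K'=K$ by (Q1). Thus $\cA_N(u)$ is identified with the space of operators of order at most $N$ that satisfy \eqref{eig}. Each such operator is determined by $\lambda^\pm$.

Consider the three subspaces on which $\lambda^+$ is constant, $\lambda^-$ is constant, and $\lambda^+=\lambda^-$. In the Jacobi and Bessel cases, Lemma \ref{transfer} gives $K^*\Omega=\Omega K$, so \eqref{invol} holds. Each subspace then has dimension at most $N/2+2$. In the Laguerre case, Lemma \ref{lead}(b) with $r=0$ gives $\deg\lambda^\pm\le N/2+C$. Each subspace then has dimension at most $N/2+O(1)$.

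By Proposition \ref{count}, all three subspaces are proper for large even $N$. Choose $L$ outside their union. Its eigenvalues have finite multiplicity. Not all of its $V_k$ vanish, since a purely differential operator has $\lambda^+=\lambda^-$. This completes the proof of Theorem \ref{main}.

\section{Positive measures}\label{s7}

Theorem \ref{positive} follows from Theorem \ref{main} and the identity
\begin{equation}\label{sgn}
\int_{A<x^2<B}f(x)\rho(x)\operatorname{sgn}(x)\,\omega(x^2)\,dx=\int_A^B(\rho f)_1(y)\,\omega(y)\,dy ,
\end{equation}
valid for $0\le A<B\le\infty$.

Suppose first that $w$ is one of the weights \eqref{wJ}, \eqref{wL}, and put $A=a^2$. Take $\alpha=0$ if $\alpha_1$ is an integer, and $\alpha=\min(\alpha_1,\alpha_2)$ otherwise. Choose $\beta$ in the same way. If $a=0$, take $\alpha=0$ for odd integers $\alpha_0$, and $\alpha=(\alpha_0-1)/2$ otherwise. Then $w$ is a constant multiple of $\rho(x)\operatorname{sgn}(x)\omega(x^2)$ with a polynomial $\rho$, and the admissible masses lie over points with exponent zero. So the measure is of $-1$ type.

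Conversely, let a positive measure $\mu$ represent a functional \eqref{type}. Let $\mu_0$ and $\mu_1$ be the images of $\mu$ and $x\mu$ under $x\mapsto x^2$. Their moments are $O(C^nn!)$, so both have a finite exponential moment. Any distribution obtained from them by differentiation and multiplication by polynomials has an analytic Fourier transform, and is therefore determined by its moments.

Up to functionals annihilated by a power of $\phi$, the measures $\mu_0$ and $\mu_1$ represent $\rho_1v$ and $\rho_0v$. The polynomials $\rho_0,\rho_1$ have common zeros only at zeros of $\phi$. Hence, for large $k$, some combination $\tilde\mu$ of $\mu_0,\mu_1$ with polynomial coefficients represents $\phi^kv$. As distributions,
$$\phi\,\tilde\mu'=(\chi+k\phi')\tilde\mu,\qquad \phi^k\mu_0=\rho_1\tilde\mu,\qquad\phi^k\mu_1=\rho_0\tilde\mu .$$

Thus $\tilde\mu$ is a constant multiple of $\phi^k\omega\,dy$ on each interval cut out by the real zeros of $\phi$. It vanishes for $y<0$ and has infinite support. It can be nonzero on an unbounded interval only if $\omega$ decays exponentially. This leaves the Jacobi case on $(A,B)$ and the Laguerre case on $(A,\infty)$, with $A\ge0$. Consequently $\mu$ is a multiple of the measure on the left of \eqref{sgn}, plus masses at the endpoints. A dilation gives $B=1$, or $\kappa=1$ once $\kappa$ is known to be positive.

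Positivity of the density forces the exponents and $\kappa$ to be real, with $\kappa>0$. It also forces $\rho$ to have opposite signs on the two halves of the support. So the total multiplicity of the zeros of $\rho$ at $\pm\sqrt A$ is odd. This gives \eqref{wJ} and \eqref{wL}.

Finally, move all factors $x^2-A$ and $x^2-B$ from $\rho$ into $\omega$. By integrability the exponents of $\omega$ then exceed $-1$, so the first term of \eqref{type} is a multiple of the integral \eqref{sgn}. The masses must therefore coincide with $\delta$, and they are admissible. Theorem \ref{positive} is proved.

\section{A second-order example and the role of multiplicities}

The families provided by Theorem \ref{positive} go beyond those of \cite{VZ3,GVZ,PVZ} already for $N=2$. Take the weight that follows the little $-1$ Jacobi weight in its series:
\begin{equation}\label{w2}
w(x)=|x|^\alpha(1-x^2)^\beta(1+x)^2,\qquad -1<x<1,\quad\alpha,\beta>-1 .
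\end{equation}

\begin{pr}
The orthogonal polynomials for \eqref{w2} are eigenfunctions of
$$L=(1-x)^2\partial_x^2R+(1-x)\Big(\frac{\alpha(1-x)}x-2\beta-4\Big)\partial_xR+b(x)(R-1),$$
where
$$b(x)=(\beta+1)(\beta+2)+\alpha\Big(\beta+\frac32\Big)-\frac{\alpha(\beta+1)}x-\frac{\alpha}{2x^2}.$$
The eigenvalues are pairwise distinct:
$$\lambda_n=\begin{cases}n(n+\alpha+2\beta+3),& n\text{ even},\\ -(n-1)(n+\alpha+2\beta+4)-2(\beta+2)(\alpha+\beta+2),&n\text{ odd}.\end{cases}$$
\end{pr}

\begin{proof}
One checks that $Lx^n$ is a polynomial with leading term $\lambda_nx^n$. The only possible pole occurs for $n=1$, where it cancels. Put
$$s=|x|^\alpha(1-x^2)^{\beta+2},\qquad t=-2(\beta+2)|x|^\alpha(1-x^2)^{\beta+1}.$$
Then
$$wL=\big(\partial_xs\,\partial_x+t\,\partial_x+t'/2\big)R+(wb-t'/2)R-wb .$$
The odd part of $(1+x)^2b$ is $(\beta+2)\big((\alpha+2\beta+2)x-\alpha/x\big)$, so $wb-t'/2$ is even. Since $s$ and $t$ are even too, $wL$ is formally symmetric. The boundary terms vanish for $\alpha>2$, and the symmetry of $L$ extends to $\alpha>-1$ by analytic continuation. Hence $LP_n=\lambda_nP_n$.

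The eigenvalues of even index increase from $0$, while those of odd index are negative and decrease.
\end{proof}

The hypothesis on multiplicities in Theorem \ref{main} cannot be weakened to unboundedness of the spectrum. Let $v$ be a quasi-definite Jacobi functional and $D$ its second-order operator. Choose $x_0$ so that $x_0^2$ is not a zero of $\phi$ or of any of the corresponding Jacobi polynomials. The functional
$$u(f)=v(f_0+x_0f_1)$$
is then quasi-definite (see \cite{CG}). The operator $Lf=D(f_0+x_0f_1)$ is symmetric and does not raise degrees, so it satisfies \eqref{eig}. Here $\lambda^+$ is quadratic and $\lambda^-=0$. But $\rho=x+x_0$, so $\det\Omega$ vanishes at the ordinary point $x_0^2$. By Lemma \ref{zero} and Theorem \ref{main}, $u$ is not of $-1$ type.

For such spectra Proposition \ref{core} still applies. It shows that $u$ comes from a classical functional in $x^2$ through a rational factor and point masses, but we have not determined which factors and masses can occur. We also leave open the least order of $L$ for a given functional of $-1$ type, and whether the eigenvalues can always be chosen pairwise distinct.

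\end{document}
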